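# Distributed MSO Model Checking on Graphs of Bounded Clique-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Fraigniaud, Montealegre, Rapaport and Todinca showed that MSO decision and optimization problems take a constant number of CONGEST rounds on networks of bounded treedepth. We extend this to all networks of bounded clique-width without long induced paths. Among hereditary classes of bounded clique-width, this condition is also necessary. For arbitrary networks of bounded clique-width, we give a deterministic $O(D\log n)$-round algorithm. A bound of $D\cdot\mathrm{polylog}\,n$ was previously known for bounded treewidth. Finally, we show that deterministic algorithms can need $\Omega(D\log n/\log\log n)$ rounds, already for treewidth 2.

## 1. Introduction

The network is a connected graph $G=(V,E)$ with $n\ge 2$ vertices and diameter $D$. A *word* is $O(\log n)$ bits. Each vertex has a one-word identifier, a one-word integer weight, and a constant number of unary labels. In each round of CONGEST, one word can cross each edge in each direction. Local computation is unrestricted.

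The logic MSO₁ quantifies over vertices and vertex sets, and MSO₂ also over edges and edge sets. CMSO₁ and CMSO₂ can in addition test the size of a set modulo fixed integers. To *solve* a sentence $\varphi$ means that every vertex learns whether $G\models\varphi$. To *solve* a formula $\varphi(S)$ means to mark a maximum-weight set satisfying it, or to report that none exists. Hidden constants may depend on $\varphi$ and on the graph class.

### Previous results

- Fomin et al. [5] solve every MSO₂ formula in $O(1)$ rounds on graphs of bounded treedepth. For sentences and treedepth $d$, their bound is $O(2^{2d})$.
- Jauregui, Li, Montealegre and Todinca [10] solve every MSO₂ formula in $D\cdot\mathrm{polylog}\,n$ rounds on graphs of bounded treewidth. The lower bound they compare with is $\Omega(D)$.
- Blin et al. [1] decide first-order sentences in $O(D+\log n)$ rounds on classes of bounded expansion.

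These three results concern sparse networks. For bounded clique-width, MSO₁ properties have short distributed certificates [6], but there a prover supplies the decomposition. To my knowledge, no MSO meta-theorem in CONGEST was known for dense networks, and no constant-round one was known beyond bounded treedepth.

### New results

A graph is *$P_t$-free* if it has no induced path on $t$ vertices.

**Theorem 1.** Fix $k$, $t$ and a CMSO₁ formula $\varphi$. A deterministic CONGEST algorithm solves $\varphi$ in $O(1)$ rounds on all $P_t$-free networks of clique-width at most $k$.

Consequently, a hereditary class of bounded clique-width admits constant-round algorithms for all CMSO₁ sentences if and only if it excludes some path.

The "only if" direction is the standard locality argument: on paths, deciding whether at most one vertex is labelled takes $\Omega(n)$ rounds.

**Theorem 2.** Fix $k$ and a CMSO₁ formula $\varphi$. A deterministic CONGEST algorithm solves $\varphi$ in $O(D\log n)$ rounds on all networks of clique-width at most $k$.

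**Theorem 3.** There is an MSO₁ sentence $\psi$ with the following property. For all sufficiently large $L$ and all $1\le h\le L$, there is a graph of treewidth 2 with $D=\Theta(L)$ and $\log n=\Theta(h\log L)$ on which every deterministic algorithm solving $\psi$ needs $\Omega(hL)$ rounds for some labelling.

Taking $h=L$ gives $\Omega(D\log n/\log\log n)$. Thus the factor $\log n$ in Theorem 2 is optimal up to $O(\log\log n)$. Taking $h=\lceil\log L\rceil$ rules out deterministic $O(D+\mathrm{polylog}\,n)$ algorithms, in contrast with the first-order result of [1].

**Comparison with [5] and [10].** Subdivide every edge, label the new vertices, and let an endpoint simulate each of them. A CMSO₂ problem becomes a CMSO₁ problem, and bounded treewidth is preserved. Hence Theorem 2 solves CMSO₂ in $O(D\log n)$ rounds on bounded treewidth.

If $G$ has treedepth $d$, its subdivision has treedepth at most $d+1$ and has no path on $2^{d+1}$ vertices. Hence Theorem 1 contains the constant-round theorem of [5]. It also covers cographs, bounded shrub-depth [7], bounded modular-width, and complements of graphs of bounded treewidth.

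Our algorithms assume that $G$ belongs to the stated class. For treedepth, one can remove this promise by first running the elimination-tree algorithm of [5]. It either reports treedepth greater than $d$ or certifies treedepth at most $2^d$. Our constants are large, and we do not improve $2^{2d}$ as a function of $d$. We also make use of unrestricted local computation.

### Method and credit

Both algorithms maintain a partition of $V$ into pieces of bounded cut-rank and merge pieces until one remains. Merging is done by *hubs*, which learn the adjacencies of many pieces while receiving only $O(1)$ words from each.

The pieces are titanic sets, a notion from Robertson and Seymour [18] and Hliněný and Oum [9]. Korhonen [11] uses well-linked sets in a similar way. Lemma 4 is the argument behind protrusion decompositions [2]. The counting argument in Lemma 8 develops one used for graph reconstruction in the congested clique [14]. Section 4 starts from Gyárfás's path argument [8], and Section 5 follows the scheme of parallel graph reduction [3]. Section 6 nests gadgets made of long paths and a narrow shortcut, in the spirit of [17].

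## 2. Cut-rank and titanic partitions

The *cut-rank* $\rho(X)$ of $X\subseteq V$ is the rank over $\mathbb F_2$ of the adjacency matrix with rows $X$ and columns $V\setminus X$. It is symmetric and submodular [16], so

$$
\begin{aligned}
\rho(Z\cup X)+\rho(X\cap Z)&\le\rho(Z)+\rho(X),\\
\rho(Z\setminus X)+\rho(X\setminus Z)&\le\rho(Z)+\rho(X).
\end{aligned}\tag{1}
$$

Since $G$ is connected, $\rho(X)>0$ unless $X\in\{\emptyset,V\}$.

A *decomposition* of a partition of $V$ is a rooted binary tree whose leaves are the parts. Write $V_z$ for the union of the parts below a node $z$. The *width* is $\max_z\rho(V_z)$. The *rank-width* of a graph is the minimum width of a decomposition of its partition into singletons.

Rank-width is at most clique-width [16] and at most treewidth plus one [15]. It does not increase in induced subgraphs. From now on, $G$ has rank-width at most $k$, and we put

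$$w=2k,\qquad \beta=2^w.$$

**Lemma 4.** Suppose a partition has a decomposition of width at most $r$, and $m\ge1$ parts are marked. The unmarked parts can be split into fewer than $2m$ families, each with a union of cut-rank at most $2r$.

*Proof.* Let $M$ consist of the marked leaves and their pairwise lowest common ancestors. Then $|M|<2m$. For $z\in M$, climb from $z$ as far as possible without entering another node of $M$, and call the last node $z'$. The sets $V_{z'}\setminus V_z$ partition the unmarked parts. By (1), each has cut-rank at most $2r$. ∎

The *trace* of a vertex $y$ on a set $A$ is $N(y)\cap A$.

**Lemma 5.** Fix $r$ and put $c_r=1+2\cdot4^r$.

(a) In a graph of rank-width at most $r$, there are at most $c_r|A|$ distinct traces on any nonempty set $A$.

(b) There are $m^{O(m)}$ graphs of rank-width at most $r$ on the vertex set $[m]$.

*Proof.* For (a), mark $A$ and apply Lemma 4. Each resulting set is disjoint from $A$ and has cut-rank at most $2r$, so it contributes at most $4^r$ traces.

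For (b), if $m>2^r$, some node $z$ satisfies $2^r<|V_z|\le2^{r+1}$. Two vertices of $V_z$ have the same neighbours outside $V_z$. The neighbourhood of one can therefore be described from that of the other with $O(\log m)$ bits. Delete it and use induction. ∎

A set $X$ is *titanic* if it is not the union of three subsets of cut-rank less than $\rho(X)$. The subsets may overlap or be empty. Singletons and $V$ are titanic. A *titanic partition* is a partition of $V$ into titanic sets, called *pieces*. Two pieces are *adjacent* if an edge joins them. Let $G_X$ be the graph formed by all edges with at least one end in $X$.

**Lemma 6.** Consider a titanic partition with at least two pieces.

(a) If a union $Y$ of pieces is not titanic, it can be partitioned into at most three unions of pieces, each of cut-rank less than $\rho(Y)$.

(b) The partition has a decomposition of width at most $w$. In particular, every piece has cut-rank at most $w$.

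(c) For every piece $X$, the graph $G_X$ is connected and has diameter $O(D)$.

*Proof.* Call a subset of a piece $X$ *small* if it is contained in a subset of $X$ of cut-rank less than $\rho(X)$, and *large* otherwise. The empty set is small, $X$ is large, and three small sets cannot cover $X$. A large set has cut-rank at least $\rho(X)$.

Adding or removing one piece at a time, (1) gives the following rounding rule.

> **(R)** Let $Z\subseteq V$ and let $Z'$ be a union of pieces. Suppose $X\cap Z$ is large for every piece $X\subseteq Z'$, and $X\setminus Z$ is large for every other piece. Then $\rho(Z')\le\rho(Z)$.

(a) Write $Y=Z_1\cup Z_2\cup Z_3$ with $\rho(Z_i)<\rho(Y)$. Let $Y_i$ be the union of the pieces $X$ for which $X\cap Z_i$ is large. Then $Y=Y_1\cup Y_2\cup Y_3$, and $\rho(Y_i)<\rho(Y)$ by (R).

Among all such covers by unions of pieces, take one of minimum total size. By (1), either $\rho(Y_i\setminus Y_j)\le\rho(Y_i)$ or $\rho(Y_j\setminus Y_i)\le\rho(Y_j)$. Minimality therefore forces the three sets to be disjoint.

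(b) Take a decomposition of the singletons of width at most $k$. Place each piece $X$ at a deepest node $z$ for which $X\cap V_z$ is large. Fix a node $y$.

- If $z$ is $y$ or a descendant of $y$, then $X\cap V_y$ is large.
- If $z$ is incomparable with $y$, then $X\setminus V_y\supseteq X\cap V_z$ is large.
- If $z$ is a proper ancestor of $y$, then $X\cap V_y$ is small, so $X\setminus V_y$ is large.
- If $z=y$ is internal, then the parts of $X$ below its two children are small, so $X\setminus V_y$ is also large.

Let $W_y$ be the union of the pieces placed at or below $y$. By (R), $\rho(W_y)\le k$. For internal $y$, this remains true after removing any collection of the pieces placed at $y$. Each of these pieces is thus a difference of two sets of cut-rank at most $k$, and has cut-rank at most $2k$. At most one piece is placed at each leaf.

Build the new decomposition from the bottom up. At $y$, join the trees built for its children, ignoring empty ones. Then attach the pieces placed at $y$ one at a time. The width is at most $2k$.

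(c) If $G_X$ is disconnected, then $X$ splits into nonempty sets $X_1,X_2$ with no edge between them and no common neighbour. This gives $\rho(X)=\rho(X_1)+\rho(X_2)$ with both terms positive, so $X$ is not titanic. Hence $G_X$ is connected.

By (b), the vertices of $X$ have at most $\beta$ distinct neighbourhoods outside $X$. Choose one vertex from each nonempty such neighbourhood. From any $x\in X$, a shortest path to $V\setminus X$ has length at most $D$, and its last edge can be redirected to a chosen vertex. Thus $G_X$ is covered by at most $\beta$ balls of radius $D+1$. Being connected, it has diameter less than $\beta(2D+3)$. ∎

A family of pieces is *reduced* if no union of two or more of its members is titanic. Subfamilies of reduced families are reduced.

**Lemma 7.** Let $\mathcal L$ be a nonempty reduced family with union $Y\ne V$. Then

$$|\mathcal L|\le3^{\rho(Y)}\qquad\text{and}\qquad|\mathcal L|\le2\cdot9^w\rho(Y).$$

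*Proof.* Repeated use of Lemma 6(a) partitions $Y$ into at most $3^{\rho(Y)}$ titanic unions. Each must be a single piece. This proves the first bound.

For the second, choose $\rho(Y)$ vertices outside $Y$ whose columns span the cut matrix of $Y$, and mark their pieces. By Lemmas 4 and 6(b), the unmarked pieces form fewer than $2\rho(Y)$ unions $Z$ with $\rho(Z)\le2w$.

On the rows $Y\cap Z$, each column in $Z\setminus Y$ is a combination of the chosen columns, which lie outside $Z$. Hence $\rho(Y\cap Z)\le\rho(Z)\le2w$. By the first bound, $Y\cap Z$ contains at most $9^w$ pieces. ∎

## 3. Distributed tools

In $O(D)$ initial rounds, we build a BFS tree and tell all vertices $n$, the largest identifier, and a 2-approximation of $D$.

### 3.1 Links, ports and tables

A *process* is a program with a one-word name, run by a vertex. Processes at the same vertex communicate for free. A *link* is a pair of processes. A set of links is *cheap* if we have set up an $O(D)$-round protocol that sends one word in each direction over all of them simultaneously. The edges of $G$ are cheap. We use the following routing rule.

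> Start with $O(1)$ cheap sets. If every new link is routed along $O(1)$ of their links, and every old link carries $O(1)$ new links, then the new links are cheap.

Each use increases the hidden constant. Section 4 uses the rule a bounded number of times. Section 5 uses it a bounded number of times per phase, and builds its links afresh in each phase.

We maintain a titanic partition, initially into singletons. Each vertex knows the name of its piece and those of its neighbours' pieces. An edge belongs to at most two graphs $G_X$. By Lemma 6(c), all pieces can therefore flood $O(1)$ words each to their own vertices in $O(D)$ rounds.

The vertices of a piece fall into at most $\beta$ *classes* according to their neighbourhoods outside the piece. Each class has one representative, its *port*. Links between ports of the same piece are cheap by flooding, so a link to one port serves as a link to the piece.

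Let $H$ be the subgraph of $G$ induced by all ports. It has rank-width at most $k$. A union of pieces has the same cut-rank in $H$ as in $G$, since the two cut matrices differ only by repeated rows and columns.

Let $q$ be the quantifier rank of $\varphi$. For $S\subseteq X$, consider the labelled graph $G[X]$ with $S$ and the classes of $X$ as additional unary predicates. Its *type* is the set of sentences it satisfies that have quantifier rank at most $q$ and use only the moduli of $\varphi$. There are finitely many types. The *table* of $X$ gives, for each type, the maximum weight of a set $S$ of that type, or $-\infty$ if there is none. It occupies $O(1)$ words and is stored at the ports.

We use the standard composition theorem: types of disjoint unions, and types after quantifier-free redefinitions of the relations, are computable from the types of the operands [4, 13]. A union of pieces is obtained by taking their disjoint union, completely joining some pairs of classes, and renaming classes. Its table is therefore computable from their tables, the edges between their ports, and the map from old classes to new classes.

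**It suffices to merge all pieces into $V$ while maintaining the tables.** The table of $V$ gives the answer. To mark an optimal set, replay the merges in reverse over the same links. The process that performed a merge receives the required type and sends each constituent an optimal type for it. Replacing $(\max,+)$ by $(+,\times)$ also counts solutions modulo any one-word integer.

### 3.2 Learning traces

Consider the following setting.

> **(S)** $F$ is a graph of bounded rank-width whose nodes are processes and whose edges are cheap. Certain processes $u$, called *hubs*, have sets $A_u\subseteq V(F)$. Each node belongs to $O(1)$ of these sets, and the links $ua$ for $a\in A_u$ are cheap.

**Lemma 8.** In setting (S), the following can be done deterministically in $O(D)$ rounds. Each hub $u$ learns all distinct nonempty traces on $A_u$. Each such trace $T$ gets a one-word name and a *host* in $T$, with $O(1)$ traces per host. The host knows which nodes have trace $T$, and those nodes know its name and host.

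*Proof.* Let process names lie in $[R]$, where $R=n^{O(1)}$. Fix a prime $p$ with $R^3<p\le2R^3$. Let $r$ bound the rank-width of $F$.

*Admissible functions.* Consider functions $f$ from the nonempty subsets of $[R]$ to $\mathbb F_p$. The *span* of $f$ is the union of the sets in its support. Call $f$ *admissible* if, in some graph of rank-width at most $r$ containing the span, every set in the support is a trace on the span. Setting some values to zero preserves admissibility.

There is a constant integer $c$ such that, for $1\le m\le R$, at most $p^{cm}$ admissible functions have a span of size at most $m$. Indeed, by Lemma 5(a), the support has at most $c_rm$ sets. The function is described by its span, the graph induced by the span and one witness per set, and its nonzero values. By Lemma 5(b), this takes $O(m\log p)$ bits.

*An injective sketch.* Put $\ell=2c+1$. Choose independent uniform vectors $\eta(a,T)\in\mathbb F_p^\ell$ for $a\in T\subseteq[R]$, and define

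$$\sigma_a(f)=\sum_{T\ni a}f(T)\,\eta(a,T).$$

Let $g\ne0$ be a difference of two admissible functions, and let its span have size $m$. Restricting both functions to the support of $g$ shows that there are at most $p^{2cm}$ such differences. For $a$ in the span of $g$, the vectors $\sigma_a(g)$ are independent and uniform. They all vanish with probability $p^{-\ell m}$.

The probability that this happens for some $g$ is at most $\sum_{m\ge1}p^{-m}<1$. Hence some $\eta$ makes $f\mapsto(\sigma_a(f))_{a\in[R]}$ injective on admissible functions. Every vertex finds the lexicographically first such $\eta$ by exhaustive search. It depends only on $R$, $p$ and $r$.

*The protocol.* Each node tells its neighbours which sets $A_u$ contain it. Each node $y$ now knows its trace $T$ on every $A_u$, and sends $\eta(a,T)$ to each $a\in T$. This puts $O(1)$ words on each edge of $F$.

Each $a\in A_u$ adds the vectors it received for $u$ and sends the sum to $u$. The sum is $\sigma_a(f_u)$, where $f_u(T)$ counts the nodes with trace $T$ on $A_u$. The function $f_u$ is admissible, its counts are less than $p$, and $\sigma_a(f_u)=0$ for $a\notin A_u$. Thus $u$ recovers all nonempty traces.

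*Hosts and names.* By Lemma 5(a), any collection of these traces with union $U$ has at most $c_r|U|$ members. By Hall's theorem, $u$ can assign each trace to one of its elements, with at most $c_r$ traces per element.

There are at most $R$ traces. Their polynomials $\prod_{a\in T}(\xi-a)$ are distinct and have degree at most $R$. Since $p>R^3$, some $\xi_u\in\mathbb F_p$ gives them distinct values. A trace is named by this value together with $u$.

The hub sends $\xi_u$ to $A_u$, whose members pass it to their neighbours. It also tells each host the names of its traces. Each node computes the name of its own trace and announces it to its neighbours in $A_u$. The host recognizes the name and replies. ∎

**Lemma 9.** Suppose each hub $u$ has cheap links to a family $\mathcal L_u$ of pieces, and each piece belongs to $O(1)$ families. In $O(D)$ rounds, each hub can learn which of its pieces are adjacent and which of their unions are titanic. Any pairwise disjoint titanic unions chosen by the hubs can then be merged in $O(D)$ rounds.

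*Proof.* Apply Lemma 8 to $H$, with $A_u$ the set of ports of $\mathcal L_u$. Each port of $A_u$ reports its piece, its table and the name of its trace, if nonempty. Each host reports which of its traces occur at ports outside $A_u$.

The hub now knows $H[A_u]$ and the distinct nonzero columns from $A_u$ to the other ports. It can compute the cut-rank and the classes of every union of its pieces. By Lemma 6(a), this determines which unions are titanic.

To merge a union, the hub chooses new ports among the old ones and sends them the new table and port list. The old pieces flood the new piece name, and each vertex informs its neighbours. ∎

In particular, if the families are disjoint, every hub can *reduce* its family in $O(D)$ rounds. It simulates merges locally until the family is reduced, and then announces the result.

### 3.3 Orienting sparse graphs

**Lemma 10.** In setting (S), suppose $F$ has bounded treewidth and each node designates $O(1)$ hubs. Suppose every edge can be written as $ya$, where $a\in A_u$ and $y$ designates $u$. In $O(D)$ rounds, each node can *select* $O(1)$ incident edges so that every edge is selected by at least one end.

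*Proof.* Let $\kappa$ bound the treewidth, and apply Lemma 8. Consider a node $y$ and a hub $u$ that it designates. If $y$ has at most $\kappa$ neighbours in $A_u$, it selects the edges to them. Otherwise it reports its name to the host of its trace.

Since $F$ has no $K_{\kappa+1,\kappa+1}$ subgraph, at most $\kappa$ nodes share a trace of size greater than $\kappa$. The hosts can therefore forward all reported names to $u$.

The hub now knows the subgraph formed by all edges between the reporting nodes and $A_u$. This subgraph is $\kappa$-degenerate, so the hub can orient it with out-degree at most $\kappa$. It sends each node its outgoing edges, directly or through the host, and the node selects them. Each node deals with $O(1)$ hubs. ∎

## 4. Proof of Theorem 1

Every connected induced subgraph of a $P_t$-free graph has diameter less than $t$. Thus every operation of Section 3 now takes $O(1)$ rounds.

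### A shallow tree of hubs

We build a rooted tree of hubs. Each hub has a connected *territory* and *owns* a nonempty subset of it. The root, at depth 0, is run by a vertex $v_1$. Its territory is $V$, and it owns $\{v_1\}$.

Suppose a hub has territory $C$ and owns $B$. For each component $C'$ of $G[C\setminus B]$, choose $v\in B$ with a neighbour in $C'$. Create a child hub, run by $v$, that has territory $C'$ and owns $N(v)\cap C'$.

Consider the hubs at depths $1,\dots,j$ on one branch, run by $v_1,\dots,v_j$. Let $v_{j+1}$ be a vertex owned by the last one. If $C_i$ is the territory at depth $i$, then $v_{i+1}\in N(v_i)\cap C_i$, and all later vertices lie in $C_i\setminus N(v_i)$. Thus $v_1,\dots,v_{j+1}$ is an induced path, and $j\le t-2$.

Territories at the same depth are disjoint and have diameter less than $t$. Flooding therefore builds the tree in $O(t^2)$ rounds, and each hub learns the names of its ancestors.

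Call two hubs *comparable* if they are equal or one is an ancestor of the other. We maintain the following invariant.

> **$(I_j)$** Every piece is owned by one hub of depth at most $j$. The links between pieces and their owners are cheap. Adjacent pieces have comparable owners.

The partition into singletons satisfies $(I_{t-2})$. Under $(I_0)$, the root merges all pieces by Lemma 9, and we are done. It remains to pass from $(I_j)$ to $(I_{j-1})$, for $j\ge1$, in $O(1)$ rounds.

### Step 1: Clusters

Every hub of depth $j$ reduces its family. Call the resulting pieces and their ports *lower*. Call the hubs of smaller depth and their pieces *upper*.

A *cluster* is a connected component of the adjacency graph of lower pieces. By $(I_j)$, each cluster has a single owner. That hub knows the cluster and runs a process for it. Every cluster is reduced. None covers $V$, since $\{v_1\}$ is an upper piece.

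### Step 2: A sparse auxiliary graph

Apply Lemma 8 to $H$ and the upper hubs, with $A_u$ the set of ports owned by $u$. For each nonempty trace $T$ of a lower port on $A_u$, create a process $(u,T)$ at its host. We call it a *trace node of $u$*. The links from upper hubs to their trace nodes are cheap.

Let $\Gamma$ be the bipartite graph that joins a cluster to $(u,T)$ whenever one of its ports has trace $T$ on $A_u$. In that case, $u$ is a proper ancestor of the cluster's owner. Each lower port thus has fewer than $t$ nonempty traces. Route every edge of $\Gamma$ through one port that witnesses it. This makes the edges of $\Gamma$ cheap.

The neighbourhood in $H$ of a lower port, outside its cluster, is the disjoint union of its traces. Its row in the cut matrix is the sum of their indicator vectors. Hence, for any set $\mathcal C$ of clusters covering the vertex set $Y$,

$$\rho(Y)\le|N_\Gamma(\mathcal C)|.\tag{2}$$

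By Lemma 7, **a cluster of degree $d$ in $\Gamma$ has $O(d)$ pieces.**

**Claim.** $\Gamma$ has bounded treewidth.

*Proof.* Take a decomposition of the current partition of width at most $w$. Assign to each cluster the minimal subtree containing its pieces. Assign to each trace node the minimal subtree containing the lower pieces that have a port with that trace. Adjacent nodes of $\Gamma$ receive subtrees with a common leaf. These subtrees therefore define a tree decomposition of $\Gamma$.

Fix a tree edge, with corresponding cut $(Z,V\setminus Z)$. If the subtree of a cluster uses this edge, then the cluster contains an edge of $G$ across the cut. Distinct clusters are nonadjacent, so one such edge from each gives an identity submatrix of the cut matrix. At most $w$ clusters use the tree edge.

Now fix a depth $i<j$, and let $U_i$ be the set of all ports owned at depth $i$. A lower port has neighbours in $A_u$ for at most one hub $u$ of that depth. Thus the trace nodes at depth $i$ correspond to the distinct nonempty traces of lower ports on $U_i$.

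If the subtree of such a trace $T$ uses the tree edge, then $T$ is the trace of some $y\in Z$ and of some $y'\notin Z$. Hence

$$T\setminus Z=(N(y)\setminus Z)\cap U_i,\qquad T\cap Z=(N(y')\cap Z)\cap U_i.$$

Each set has at most $2^w$ possible values. At most $t4^w$ trace nodes therefore use the tree edge.

Internal bags have size at most $3(w+t4^w)$, and leaf bags have size at most $1+\beta t$. ∎

Apply Lemma 10 to $\Gamma$. The set of each upper hub now consists of its trace nodes, and each cluster designates the proper ancestors of its owner. Let $\delta$ be the resulting constant bound on the number of edges selected by a node.

### Step 3: Clusters of degree greater than $2\delta$

A cluster of degree $d>2\delta$ has at least $d/2$ incident edges selected by trace nodes. It distributes its $O(d)$ pieces evenly among those trace nodes. Each trace node selected at most $\delta$ edges, so it receives $O(1)$ pieces in total. Its links to these pieces are routed through the cluster processes and are cheap.

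### Step 4: Clusters of degree at most $2\delta$

Call these clusters *light*. Each has $O(1)$ pieces. Let $\Gamma'$ be the graph on the trace nodes in which two are adjacent if they have a common light neighbour in $\Gamma$.

The graph $\Gamma'$ has bounded treewidth. To see this, take a tree decomposition of $\Gamma$, replace each light cluster by its neighbours, and delete the other clusters. Its edges are cheap: route each through one common light neighbour, so that each edge of $\Gamma$ carries fewer than $2\delta$ routes.

Adjacent nodes of $\Gamma'$ belong to comparable hubs. We can therefore apply Lemma 10, with each trace node designating its own hub and that hub's ancestors. Regard each selected edge as an arc leaving the node that selected it. Let $B(x)$ be the set of nodes reachable from $x$ by at most two arcs. Then $|B(x)|=O(1)$.

The neighbours of a light cluster $C$ form a nonempty clique of $\Gamma'$, and the arcs on this clique contain a tournament. In a tournament, a vertex of maximum out-degree reaches every other vertex in at most two steps. After collecting the selections of its neighbours, $C$ can thus choose a neighbour $x$ with

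$$N_\Gamma(C)\subseteq B(x).$$

It gives all its pieces to $x$. The links from $x$ to those pieces are cheap, since each edge of $\Gamma$ carries $O(1)$ of them.

A trace node $x$ may receive many pieces in this way. By (2), however, their union has cut-rank at most $|B(x)|=O(1)$. Acting as a hub in Lemma 9, $x$ reduces this family. By Lemma 7, only $O(1)$ pieces remain.

### Step 5: Restoring the invariant

Each trace node $(u,T)$ now holds $O(1)$ pieces from Steps 3 and 4. Make $u$ their owner. The new ownership links are routed through the trace nodes and are cheap.

Every former lower piece now lies in a piece owned by a proper ancestor of its former owner. Two adjacent current pieces contain two adjacent former pieces. If both were upper, their owners have not changed. Otherwise, one belonged to a hub $u$ of depth $j$, and the other belonged to $u$ or to an ancestor of $u$. Both current owners are then ancestors of $u$, so they are comparable.

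This establishes $(I_{j-1})$ in $O(1)$ rounds and proves Theorem 1. ∎

## 5. Proof of Theorem 2

We give an $O(D)$-round phase that removes a constant fraction of the pieces. The first lemma resolves conflicts between merges without a $\log^*n$ overhead.

**Lemma 11.** Let $F$ be a graph on processes with cheap edges and maximum degree $\Delta=O(1)$. An independent set of size $\Omega(|V(F)|)$ can be found deterministically in $O(D)$ rounds.

*Proof.* One exchange of colours turns a proper $x$-colouring into a proper $O(\Delta^2\log x)$-colouring [12]. Starting from the names, three exchanges give $\chi=O(\log\log\log n)$ colours.

For $J\subseteq[\chi]$, let $I_J$ consist of the nodes that have a colour in $J$ and have no neighbour with a colour in $J$. Each $I_J$ is independent. The average of $|I_J|$ over all $J$ is at least $2^{-\Delta-1}|V(F)|$. There are only $(\log\log n)^{O(1)}$ choices of $J$, and we estimate all these sizes on the BFS tree.

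If the tree has depth at least $\log n$, pipelining computes all the sums exactly in $O(D)$ rounds. Otherwise, each vertex rounds every nonzero partial sum up to a power of $1+1/\log n$ before forwarding it. The accumulated error is a constant factor. Each rounded value takes $O(\log\log n)$ bits, so all values together fit in $O(1)$ words.

The root broadcasts the set $J$ with the largest estimate. ∎

Fix the constants

$$\lambda=9^w,\qquad s=4^w\lambda(1+\beta\lambda)+1,\qquad m=2s\beta.$$

At the start of a phase, count the number $\nu$ of pieces. If $\nu<2s$, the BFS root gathers $H$ and all tables and finishes. Assume from now on that $\nu\ge2s$.

### Blocks

The following families are used only in the analysis. In a decomposition of width at most $w$, repeatedly remove a lowest subtree with at least $s$ remaining pieces. Each removal takes fewer than $2s$ pieces, so there are at least $\nu/(4s)$ removals.

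Each removed set is some $V_z$ minus the maximal previously removed subtrees inside it. Every such subtree is subtracted at most once. At least half of the removed sets thus have the form $V_z$ or $V_z\setminus V_{z'}$.

We obtain at least $\nu/(8s)$ disjoint families, called *blocks*. Each has at least $s$ and fewer than $2s$ pieces, has fewer than $m$ ports, and has a union of cut-rank at most $2w$.

### Growing the families

Every port $u$ runs a hub. Each port *calls* its $m$ neighbours in $H$ with the smallest identifiers, or all its neighbours if it has fewer. Initially, $\mathcal L_u$ consists of the pieces with a port that called $u$.

Repeat the following $2s$ times, with a constant $M$ fixed below.

1. Apply Lemma 8 to $H$, with $A_u$ the set of ports of $\mathcal L_u$.
2. For each nonempty trace on $A_u$ shared by at most $m$ ports, its host invites the pieces of those ports to join $\mathcal L_u$.
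3. A piece that receives at most $M$ invitations in this iteration accepts them all. Otherwise it accepts none, and we call it *overloaded*.

Each piece belongs to $O(1)$ families throughout. Each host sends $O(1)$ invitations, and the new links are routed through the hosts. The links thus remain cheap, and the whole procedure takes $O(D)$ rounds.

Initially, $\sum_u|\mathcal L_u|\le\beta m\nu$. By Lemma 5(a), an iteration sends at most $c_k\beta m\sum_u|\mathcal L_u|$ invitations. The total number of invitations is therefore at most $K\nu$, where

$$K=\beta m(1+c_k\beta m)^{2s}.$$

This constant does not depend on $M$. Put $M=16sK$. At most $\nu/(16s)$ pieces are ever overloaded. Hence at least $\nu/(16s)$ blocks contain no such piece; call them *good*.

**Claim.** For every good block $\mathcal B$, there is a hub $u$ for which the final family $\mathcal B\cap\mathcal L_u$ is not reduced.

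*Proof.* For each $u$, the family $\mathcal B\cap\mathcal L_u$ only grows and has fewer than $2s$ members. It is therefore unchanged in some iteration. Let $\mathcal K_u$ be its value in that iteration, and let $A_u$ be the port set used there.

No piece of $\mathcal B\setminus\mathcal K_u$ was invited by $u$ in that iteration. Since the block has fewer than $m$ ports, we get:

> **(∗)** Every port of $\mathcal B\setminus\mathcal K_u$ has either the empty trace on $A_u$ or the same trace as a port outside the block.

Every nonzero column in the cut matrix of $\bigcup\mathcal K_u$ thus equals a column from outside the block. Hence $\rho(\bigcup\mathcal K_u)\le2w$. If the claim fails, Lemma 7 gives $|\mathcal K_u|\le\lambda$ for every $u$.

Call a piece of $\mathcal B$ *outer* if it has a neighbour outside the block, and *inner* otherwise. The ports of the block have at most $4^w$ distinct nonempty neighbourhoods in $H$ outside it. All ports with the same such neighbourhood call its smallest member $u$, so their pieces lie in $\mathcal K_u$. There are therefore at most $4^w\lambda$ outer pieces.

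By (∗), if $\mathcal K_u$ contains an inner piece, then it contains every piece adjacent to that piece. Since $G$ is connected and the block does not cover $V$, each inner piece is joined through inner pieces to one that is adjacent to a port $u$ of an outer piece. Ports of inner pieces have fewer than $m$ neighbours in $H$ and call them all. Hence this whole path of inner pieces lies in $\mathcal K_u$.

There are at most $4^w\lambda\beta$ choices for this port $u$. It follows that

$$|\mathcal B|\le4^w\lambda+4^w\lambda\beta\lambda<s,$$

a contradiction. ∎

### Merging

A *group* of $u$ is a subfamily of $\mathcal L_u$ with between 2 and $2s$ pieces whose union is titanic. Using Lemma 9, each hub chooses a maximal collection of pairwise disjoint groups.

By the claim and maximality, every good block meets a chosen group. A group meets at most $2s$ blocks, so $\Omega(\nu)$ groups are chosen.

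Each hub runs a process for each of its chosen groups. Join two groups if they share a piece. Every piece belongs to $O(1)$ chosen groups, so this conflict graph has bounded degree. Its edges are cheap when routed through shared pieces.

Lemma 11 finds $\Omega(\nu)$ disjoint groups, and Lemma 9 merges them. The phase takes $O(D)$ rounds and decreases the number of pieces by $\Omega(\nu)$. Its constants are the same in every phase, because Lemma 6 applies to every titanic partition of the original graph. Thus $O(\log n)$ phases suffice. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

### The graphs

Put $m=L^3$. We define rooted graphs $G_i$, each with a Boolean *value* determined by its input bits. The graph $G_0$ is a single vertex, and its value is its input bit.

For $i\ge1$, take a root $p$, a neighbour $p'$ of $p$, and $2m$ copies of $G_{i-1}$ with roots $a_1,\dots,a_m,b_1,\dots,b_m$. For every $j$, add the edges $pa_j$ and $p'b_j$, and a new path of length $L$ from $a_j$ to $b_j$. The value of $G_i$ is 1 exactly when the copies at $a_j$ and $b_j$ have equal values for every $j$.

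The network is $G_h$ with a pendant vertex $o$ attached to its root. Each 2-connected block is a union of internally disjoint paths between two vertices, so the treewidth is 2. Every vertex is within distance $2h+L$ of the root, and the long paths give $D\ge\lfloor L/2\rfloor$. Thus $D=\Theta(L)$. Also, $(2m)^h\le n\le(3mL)^h+1$, so $\log n=\Theta(h\log L)$.

Let $2^B$ bound the number of possible messages, including silence. Then $B=O(L\log L)$, so $4BL<m$ for large $L$.

### The sentence

Labels record the input bits, the role of each vertex, which roots have level 0, and the level of each root modulo 3. The sentence $\psi$ asserts that there is a set $S$ of roots with the following properties.

- A root of level 0 is in $S$ exactly when its bit is 1.
- Any other root is in $S$ exactly when each of its pairs $a_j,b_j$ satisfies $a_j\in S\Leftrightarrow b_j\in S$.
- The neighbour of $o$ is in $S$.

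This is expressible in MSO₁. The vertices $a_j$ are the adjacent roots of the preceding level, and $b_j$ is the other root reachable from $a_j$ through internal path vertices. Thus $\psi$ says that $G_h$ has value 1.

### The adversary

Fix identifiers and a deterministic algorithm. A copy $Q$ of $G_i$ is joined to the rest of the network by at most two *external* edges, both at its root. A *transcript* lists the messages on these edges, round by round. An input of $Q$ *fits* a transcript if, given the listed incoming messages, $Q$ produces the listed outgoing messages.

**Claim.** There is a strategy that chooses each round's outgoing messages from the preceding transcript, with the following guarantee. Whatever the incoming messages, inputs of both values fit the transcript after $i(L-1)$ rounds.

*Proof.* The case $i=0$ is immediate. For $i\ge1$, put $T=(i-1)(L-1)$.

During the first $T$ rounds, simulate the algorithm at $p$, $p'$ and the internal path vertices. Use the inductive strategies for the $2m$ subcopies. Then fix, for each subcopy, a fitting input of each value.

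For $x,y\in\{0,1\}^m$, let $I(x,y)$ be the resulting input with values $x_j$ at $a_j$ and $y_j$ at $b_j$. All these inputs fit the transcript so far. At time $T$, the states of $p$, $p'$ and the internal path vertices do not depend on $(x,y)$. The state of each subcopy depends only on its own value.

For the next $L-1$ rounds, maintain a set $\mathcal X$, initially $\{0,1\}^m$. In each round, consider the executions on $I(x,x)$ for $x\in\mathcal X$, with the incoming messages received so far. Each execution determines two messages on $pp'$ and at most two outgoing external messages. Choose the most frequent such tuple, emit its external messages, and keep only the vectors $x$ that produce it.

Each round shrinks $\mathcal X$ by a factor of at most $2^{4B}$. Since $4BL<m$, two distinct vectors $x,y$ survive.

Consider the execution on $I(x,y)$. For $0\le\tau\le L-1$, the following statements hold after $T+\tau$ rounds.

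- The vertex $p$, the subcopies at the $a_j$, and the path vertices fewer than $L-\tau$ steps along their path from $a_j$ have the same states as on $I(x,x)$.
- The vertex $p'$, the subcopies at the $b_j$, and the path vertices fewer than $L-\tau$ steps along their path from $b_j$ have the same states as on $I(y,y)$.

Both hold for $\tau=0$. In the inductive step, each vertex on one list hears only from vertices on the same list at the previous time, except over $pp'$ and the external edges. On those edges, the executions on $I(x,x)$ and $I(y,y)$ carry the same messages. This proves both statements.

Hence $p$ sends the same external messages on $I(x,y)$ as on $I(x,x)$. These inputs have values 0 and 1, and both fit the transcript. ∎

Apply the claim to $G_h$, with the incoming messages produced by $o$. Two inputs of different values give $o$ the same view for $h(L-1)$ rounds. Solving $\psi$ therefore takes $\Omega(hL)$ rounds. This proves Theorem 3. ∎

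The convention in [5] only requires some vertex to reject a negative instance. Spreading that verdict costs $O(D)$ rounds, so the lower bound also holds under this convention once $h$ exceeds an absolute constant.

## References

1. L. Blin, F. V. Fomin, P. Fraigniaud, S. Gay, P. A. Golovach, P. Montealegre, I. Rapaport, I. Todinca. What can be computed locally revisited: first-order logic on sparse graphs in distributed computing. arXiv:2411.14825.
2. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) kernelization. *J. ACM*, 2016.
3. H. L. Bodlaender, T. Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. *SIAM J. Comput.*, 1998.
4. B. Courcelle, J. A. Makowsky, U. Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. *Theory Comput. Syst.*, 2000.
5. F. V. Fomin, P. Fraigniaud, P. Montealegre, I. Rapaport, I. Todinca. Distributed model checking on graphs of bounded treedepth. DISC 2024. arXiv:2405.03321.
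6. P. Fraigniaud, F. Mazoit, P. Montealegre, I. Rapaport, I. Todinca. Distributed certification for classes of dense graphs. DISC 2023. arXiv:2307.14292.
7. R. Ganian, P. Hliněný, J. Nešetřil, J. Obdržálek, P. Ossona de Mendez. Shrub-depth: capturing height of dense graphs. arXiv:1707.00359.
8. A. Gyárfás. Problems from the world surrounding perfect graphs. *Zastosowania Matematyki*, 1987.
9. P. Hliněný, S. Oum. Finding branch-decompositions and rank-decompositions. *SIAM J. Comput.*, 2008.
10. B. Jauregui, J. Li, P. Montealegre, I. Todinca. Distributed treewidth computation and Courcelle's theorem in the CONGEST model. arXiv:1805.10708.
11. T. Korhonen. Dynamic treewidth in logarithmic time. FOCS 2025.
12. N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.*, 1992.
13. J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Ann. Pure Appl. Logic*, 2004.
14. P. Montealegre, S. Perez-Salazar, I. Rapaport, I. Todinca. Graph reconstruction in the congested clique. arXiv:1706.03107.
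15. S. Oum. Rank-width is less than or equal to branch-width. *J. Graph Theory*, 2008.
16. S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B*, 2006.
17. D. Peleg, V. Rubinovich. A near-tight lower bound on the time complexity of distributed minimum-weight spanning tree construction. *SIAM J. Comput.*, 2000.
18. N. Robertson, P. Seymour. Graph minors X: obstructions to tree-decomposition. *J. Combin. Theory Ser. B*, 1991.
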